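\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title{Dixmier's binary form invariants are algebraically independent for infinitely many degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For binary forms of degree $d$ divisible by four, Dixmier conjectured that $d-2$ explicit invariants form a homogeneous system of parameters. We prove that they are algebraically independent for infinitely many $d$, and that their transcendence degree is always $d-O(d^{0.525})$. Abdesselam placed them in a larger collection of families, conjectured that each family is a regular sequence, and proved that the shortest one is algebraically independent. We prove his conjecture for that family and disprove it for all families of odd index. The main tool is reduction modulo a well chosen prime.
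\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S_d$ be the space of complex binary forms of degree $d$ in $x_1,x_2$, and let ${\rm Inv}_d$ be its ring of $SL_2$ invariants. We always take $d=2k$ with $k$ even. The ring ${\rm Inv}_d$ has dimension $d-2$. The possible degrees of its homogeneous systems of parameters (HSOP's) are studied in~\cite{BDP,Han}. Our subject is an explicit candidate, which goes back to Hilbert~\cite{Hilbert}.

For $n\ge k$, the transvectant $(\cdot,\cdot)_k:S_{2k}\times S_n\to S_n$ is the bilinear map such that
\begin{equation}
\left((x_1+wx_2)^{2k},(x_1+vx_2)^n\right)_k=(v-w)^k(x_1+wx_2)^k(x_1+vx_2)^{n-k}\ .
\label{trans}
\end{equation}
Each $F\in S_d$ thus gives an endomorphism $\mathcal{L}_n^F=(F,\cdot)_k$ of $S_n$. Its traces $\sP_{n,r}(F)={\rm tr}[(\mathcal{L}_n^F)^r]$ are invariants, and $\sP_{n,1}=0$. Let $\tau(d,n)$ be the transcendence degree of $\mathbb{C}[\sP_{n,2},\ldots,\sP_{n,n+1}]$. By Newton's identities, one may replace the traces by the coefficients of the characteristic polynomial in all the statements below.

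\begin{Conjecture}[Dixmier {\cite[Conjecture 3']{Dixmier}}]\label{cD}
The invariants $\sP_{d-2,2},\ldots,\sP_{d-2,d-1}$ are a HSOP for ${\rm Inv}_d$.
\end{Conjecture}

\begin{Conjecture}[Abdesselam {\cite[Conjecture 2]{A}}]\label{cA}
If $k\le n\le 2k-2$, the sequence $\sP_{n,2},\ldots,\sP_{n,n+1}$ is regular in ${\rm Inv}_d$.
\end{Conjecture}

Conjecture~\ref{cD} is classical for $d=4$ and was checked for $d=8$ in~\cite{Dixmier,LP}. The closest earlier work is~\cite{A}. Its main theorem is $\tau(d,k)=k$, and it verifies Conjecture~\ref{cA} for $(d,n)=(4,2)$ and $(8,4)$. We know of no earlier independence result for Dixmier's own family $n=d-2$ in infinitely many degrees.

\begin{Theorem}\label{t1}
Let $d$ be divisible by $4$.
\begin{enumerate}
\item[(a)] If $g\ge1$ and $\frac{3d}{4}+g$ is prime, then $\tau(d,d-2)\ge d-12g$. Consequently,
\[
\tau(d,d-2)=d-O(d^{0.525})\ .
\]
\item[(b)] If $p=\frac{3d}{4}+1$ is a prime modulo which $6$ and $105$ are quadratic nonresidues, then Dixmier's invariants $\sP_{d-2,2},\ldots,\sP_{d-2,d-1}$ are algebraically independent.
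\end{enumerate}
\end{Theorem}

The consequence in (a) uses the theorem of Baker, Harman and Pintz~\cite{BHP} that $[x-x^{0.525},x]$ contains a prime for all large $x$. Part (b) applies to $d=40$, to $d=48$, and to $d=4(p-1)/3$ for each of the infinitely many primes $p\equiv31 \pmod{840}$. In these degrees Dixmier's invariants are a transcendence basis of ${\rm Inv}_d$. For the other families we prove the following.

\begin{Theorem}\label{t2}
Let $n$ be even with $k\le n\le2k-2$. Suppose that $n=k$ or that $(n+k+2)/2$ is prime. Then $\sP_{n,2},\ldots,\sP_{n,n+1}$ are algebraically independent, and $\sP_{n,2},\ldots,\sP_{n,k+1}$ is a regular sequence in ${\rm Inv}_d$. In particular, Conjecture~\ref{cA} holds for $n=k$ and every even $k$.
\end{Theorem}

\begin{Theorem}\label{t3}
If $n>k$ is odd, then $\tau(d,n)\le(n-1)/2$. Hence Conjecture~\ref{cA} fails for every odd $n$ in its range.
\end{Theorem}

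By~\cite{BHP} again, Theorem~\ref{t2} provides for every $d$ a complete independent family of length $d-O(d^{0.525})$, compared with $d/2$ in~\cite{A}. We prove neither Conjecture~\ref{cD} nor the independence of Dixmier's invariants for all $d$.

In \S2 we reduce modulo a prime slightly larger than $(n+k)/2$. The characteristic polynomial then yields two families of sums of principal minors of a single smaller matrix. Adapting a prime to the degree is a familiar idea, used for instance in~\cite{CA} for the Casas-Alvero conjecture. In \S3 we control the entries of this matrix. Theorem~\ref{t1}(a) is proved in \S4, and (b) in \S5 by evaluating two small determinants. Theorems~\ref{t2} and~\ref{t3} are proved in \S6. The regular sequence argument adapts Friedland's treatment of the multiplicative inverse eigenvalue problem~\cite{Friedland}. Theorem~\ref{t3} is an instance of the classical Pfaffian argument for Kramers degeneracy. In \S7 we say what is missing for general $d$.

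\section{Reduction to two families of principal minors}

We will repeatedly use the following standard facts. Polynomials, or rational functions, are algebraically independent if their initial forms for some grading or monomial order are, or if some specializations of them are. Integer polynomials are algebraically independent over $\mathbb{C}$ if their reductions are so over $\Fp$. Initial forms are components of highest degree unless otherwise stated. The {\em initial algebra} of an algebra $R$ is generated by the initial forms of all its elements. Its transcendence degree is at most that of $R$.

Let $n$ be even with $k\le n\le 2k-2$. Put
\[
\kappa=\frac k2\ ,\qquad J=\frac n2\ ,\qquad \nu=J-\kappa\ ,\qquad
F=\sum_{s=-k}^{k}\binom{2k}{k+s}a_s\,x_1^{k-s}x_2^{k+s}\ .
\]
Expanding (\ref{trans}) shows that, in the basis $x_1^{J-m}x_2^{J+m}$ with $|m|\le J$, the matrix of $\pm n!\,\mathcal{L}_n^F$ is $\Gamma\cdot{\rm diag}(\delta_m)$. Here $\delta_m=(-1)^m(J+m)!(J-m)!$ and
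\begin{equation}
\Gamma_{m,m'}=\gamma_{m,m'}\,a_{m-m'}\ ,\qquad
\gamma_{m,m'}=\sum_{l=-\nu}^{\nu}(-1)^l\binom{2\nu}{\nu+l}\binom{k}{\kappa+m-l}\binom{k}{\kappa+m'-l}\ .
\label{gam}
\end{equation}
We have $\gamma_{m,m'}=\gamma_{m',m}=\gamma_{-m,-m'}$, and the entries with $|m-m'|>k$ vanish. For a set $S$ of indices, write $\Gamma_S$ for the principal submatrix and $\delta_S=\prod_{m\in S}\delta_m$. Note that $\det\Gamma_{-S}=\det\Gamma_S$. Up to nonzero constants, the coefficients of the characteristic polynomial are
\[
E_r=\sum_{|S|=r}\delta_S\det\Gamma_S\ .
\]

From here until the end of \S5 we assume that
\[
p=J+\kappa+1+g\ \ \mbox{is prime}\ ,\qquad 0\le g\le\nu-1\ .
\]
Set $H=\kappa-g-1$ and consider the nested sets of indices
\[
I_0=\{|m|\le k-J-1\}\ \subset\ I=\{|m|\le H\}\ \subset\ M=\{|m|\le\kappa+g\}\ .
\]
The $p$-adic valuation of $\delta_m$ is $0$ for $m\in M$ and $1$ otherwise. So $p^{-\max(0,r-|M|)}E_r$ has integer coefficients. In its reduction modulo $p$, only the sets $S\subset M$ survive if $r\le|M|$, and only the sets $S\supset M$ survive if $r\ge|M|$. Let $R$ be the $\Fp$-algebra generated by these reductions. Let $R_1$ be its initial algebra for the total degree in $a_k,a_{-k}$. Then $\tau(d,n)\ge{\rm trdeg}\,R_1$.

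\begin{Proposition}\label{two}
The fraction field of $R_1$ contains a positive power of $u=a_ka_{-k}$. After adjoining $u$, it contains
\[
\sA_r=\sum_{T\subset I,\ |T|=r}\delta_T\det\Gamma_T\qquad\mbox{and}\qquad
\sB_r=\sum_{I_0\subset T\subset I,\ |T|=r}w_T\det\Gamma_T
\]
for all $r$, with certain weights $w_T=w_{-T}\in\Fp^\times$.
\end{Proposition}

\pf
Call two indices {\em partners} if they differ by $k$. Since $n<2k$, an index has at most one partner. The indices without one form $I_0$. For partners, the sum in (\ref{gam}) has a single term $\pm\binom{2\nu}{j}$, which is prime to $p$. Suppose that $S$ contains exactly $e$ pairs of partners, and that removing them leaves $T$. Then $\det\Gamma_S$ has degree at most $2e$ in $a_{\pm k}$, and its component of degree $2e$ is a nonzero constant times $u^e\det\Gamma_T$.

The set $M\setminus I$ consists of $2g+1$ pairs, and $M$ contains no other pair. Hence, for $0\le r\le|I|$, the component of degree $4g+2$ in the reduction of $E_{4g+2+r}$ is a nonzero constant times $u^{2g+1}\sA_r$, and there is no higher component. Note that $\sA_0=1$.

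Taking partners is a bijection from the complement of $M$ onto $I\setminus I_0$. If $S\supset M$ omits $i$ indices, then $e=n+1-k-i$, and $T$ consists of $I_0$ and the partners of the omitted indices. Thus $E_{n+1-i}$ gives $u^e\sB_{|I_0|+i}$ in the same way. The symmetry $m\mapsto-m$ gives $w_T=w_{-T}$.
\qed

\medskip
The polynomials $\sA_r$ and $\sB_r$ involve only the $a_s$ with $|s|\le2H$.

\section{Some congruences for the matrix entries}

Put $k'=p-1-k=\nu+g$. This is a positive even integer smaller than $k$.

\begin{Proposition}\label{cong}
The following hold in $\Fp$.
\begin{enumerate}
\item[(i)] There is a polynomial $Q$ of total degree at most $2g$ with $\gamma_{m,m'}=(-1)^{m+m'}Q(m,m')$ for all $m,m'\in M$.
\item[(ii)] $\gamma_{m,m'}\ne0$ if $m,m'\in I$ and $|m+m'|\le1$.
\item[(iii)] $\gamma_{m,m'}\ne0$ if $m,m'\in I$ and $m-m'\in\{k'-1,k'\}$.
\item[(iv)] Let $\epsilon_1$ and $\epsilon_2$ be the numbers of $h\in\{1,\ldots,H\}$ with $\gamma_{0,h}=0$ and with $\gamma_{h,h-1}=0$ respectively. Then $\epsilon_1,\epsilon_2\le g$.
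\end{enumerate}
\end{Proposition}

\pf
(i) Since $k\equiv-1-k'$, we have
\[
\binom kx\equiv(-1)^x\,\frac{(x+1)\cdots(x+k')}{k'!}\qquad\mbox{for}\ -k'\le x\le p-1\ .
\]
For $m,m'\in M$ this applies to the last two binomials in (\ref{gam}). The sum becomes $(-1)^{m+m'}$ times a finite difference of order $2\nu$ of a polynomial of total degree $2k'=2\nu+2g$.

(ii) Dixon's identity (see~\cite[\S3]{A}) states that, for integers $b_1,b_2,b_3\ge0$,
\[
\sum_l(-1)^l\prod_{i=1}^3\binom{2b_i}{b_i+l}=\frac{(b_1+b_2+b_3)!\,\prod_i(2b_i)!}{\prod_ib_i!\,\prod_{i<j}(b_i+b_j)!}\ .
\]
Take $(b_1,b_2,b_3)=(\nu,\kappa+h,\kappa-h)$ with $|h|\le\kappa$, and regroup the factorials. This gives
\[
\gamma_{h,-h}=\frac{k!\,(2\nu)!\,(\nu+k)!}{\nu!\,(\kappa+h)!\,(\kappa-h)!\,(J+h)!\,(J-h)!}\ ,
\]
which is prime to $p$. Next, $(-1)^{\nu+m-m'}\gamma_{m,m'}$ is the coefficient of $x^{J+m}y^{J-m'}w^{k-m+m'}$ in $(x-y)^{2\nu}(y-w)^k(w-x)^k$. This product is killed by $\partial_x+\partial_y+\partial_w$, so
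\begin{equation}
(J+m+1)\gamma_{m+1,m'}+(J-m'+1)\gamma_{m,m'-1}=(k-m+m')\gamma_{m,m'}\ .
\label{contig}
\end{equation}
In particular $2(J+h)\gamma_{h,1-h}=(k-2h+2)\gamma_{h-1,1-h}\ne0$ for $1\le h\le H$. With the symmetries of $\gamma$, this proves (ii).

(iii) Let $m,m'\in I$ with $m-m'=k'-1$. At $(m'-1,m+1)$ the right side of (\ref{contig}) is a multiple of $p$. So there is a $z\in\Fp$ with
\[
\gamma_{m+1,m'}=(J-m)z\ ,\qquad\gamma_{m,m'-1}=-(J+m')z\ .
\]
These are consecutive entries on the line of difference $k'$, and the factors $J-m$ and $J+m'$ are nonzero. The central entry $\gamma_{k'/2,-k'/2}$ of that line is nonzero, hence so are all these entries, and $z\ne0$. Now (\ref{contig}) at $(m,m')$ reads $(k-k'+1)\gamma_{m,m'}=-zk'(m+m')$. This is nonzero because $m+m'$ is odd and $|m+m'|<p$.

(iv) The polynomials $Q(0,x)$ and $Q(x,x-1)$ are nonzero by (ii). Each $h$ counted gives two roots, namely $\pm h$ for the first and $h,1-h$ for the second.
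\qed

\section{Factorization of the initial forms}

For $0\le i\le H$, put $T_i=\{m\in I:|m|>H-i\}$ and
\[
\Delta_i^{\pm}=\det\left(\gamma_{H-\alpha,\beta-H}\ a_{\pm(2H-\alpha-\beta)}\right)_{0\le\alpha,\beta\le i-1}\ .
\]
The matrix is symmetric. The variable in its last diagonal entry occurs nowhere else in it, so Proposition~\ref{cong}(ii) and induction give $\Delta_i^\pm\ne0$. For $i\ge1$, let $\Theta_i^\pm$ be the same determinant with the column $\beta=i-1$ replaced by the column $\beta=H$. For $|m|\le H-i$, let $\Delta_i^-(m)$ be the minor of $\Gamma$ with rows $-H,\ldots,-H+i-1,m$ and columns $H,\ldots,H-i+1,m$, in that order. The determinants marked $+$ involve only the $a_s$ with $s>0$, and those marked $-$ only the $a_s$ with $s\le0$.

Define the {\em displacement} of a monomial by giving $a_s$ the weight $|s|$. We take initial forms in two steps: first maximize the displacement, then minimize the number of factors $a_s$ with $s>0$.

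\begin{Proposition}\label{fact}
Up to nonzero constants, and whenever the right sides are nonzero, the initial forms are
\[
\sA_{2i}\leadsto\Delta_i^+\Delta_i^-\ ,\qquad
\sA_{2i+1}\leadsto\Delta_i^+\sum_{|m|\le H-i}\delta_m\Delta_i^-(m)\ ,
\]
and, if $I_0=\{0\}$,
\[
\sB_{2i+1}\leadsto\Delta_i^+\Delta_i^-(0)\ ,\qquad\sB_{2i}\leadsto\Theta_i^+\Theta_i^-\ .
\]
\end{Proposition}

\pf
For any $c$, a term of $\det\Gamma_T$ has displacement at most $2\sum_{m\in T}|m-c|$. Equality holds exactly when none of its entries has both indices strictly on the same side of $c$. Take $c$ to be a median of $T$. Among the $T\subset I$ of size $r$, the bound is then largest exactly for those containing $T_{\lfloor r/2\rfloor}$.

For $T=T_i$ the extremal terms give $\pm\Delta_i^+\Delta_i^-$. For $T=T_i\cup\{m\}$, each of the $i$ rows greater than $m$ contributes a factor with $s>0$ to an extremal term. There is no further such factor exactly when the columns smaller than $m$ are matched with these rows. Such terms give $\pm\Delta_i^+\Delta_i^-(m)$, with a sign independent of $m$. This proves the first three formulas.

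For the last one take $c=0$. The best sets are the two mirror images $T_{i-1}\cup\{0,\pm(H-i+1)\}$, which contribute equally. For the sign $+$, an extremal term matches the $i$ positive rows with the $i$ nonpositive columns. These terms give $\pm\Theta_i^+\Theta_i^-$.
\qed

\medskip
We treat the two groups of variables in turn. Put
\[
\phi_i=\Delta_i^-(0)/\Delta_i^-\ ,\qquad\psi_i=\sum_{|m|\le H-i}\delta_m\Delta_i^-(m)/\Delta_i^-\ .
\]

\begin{Proposition}\label{neg}
The $\phi_i$ and $\psi_i$ generate a field of transcendence degree at least $2H-\epsilon_1-\epsilon_2$.
\end{Proposition}

\pf
Since $\phi_0=\gamma_{0,0}a_0$, it suffices to find $2H-1-\epsilon_1-\epsilon_2$ of them which are independent after setting $a_0=0$. Write $b_s=a_{-s}$ and use the lexicographic order $b_{2H}>\cdots>b_1$. Let $i\ge1$ and $h=H-i+1$. In both $\Delta_i^-(m)$ and $\Delta_i^-$, the variable $b_{2H}$ occurs only in the first corner, and its cofactor is free of $b_{2H-1}$. After removing $i-1$ corners in this way, we are left with
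\[
-\gamma_{-h,m}\gamma_{m,h}\,b_{h+m}b_{h-m}\qquad\mbox{and}\qquad\gamma_{-h,h}\,b_{2h}
\]
respectively. So $\phi_i$ has leading monomial $b_h^2/b_{2h}$ if $\gamma_{0,h}\ne0$. If $h\ge2$ and $\gamma_{h,h-1}\ne0$, then $\psi_i$ has leading monomial $b_1b_{2h-1}/b_{2h}$, coming from the two equal terms $m=\pm(h-1)$. In the list
\[
\frac{b_1^2}{b_2}\ ,\quad\frac{b_2^2}{b_4}\ ,\ \frac{b_1b_3}{b_4}\ ,\quad\ldots\ ,\quad\frac{b_H^2}{b_{2H}}\ ,\ \frac{b_1b_{2H-1}}{b_{2H}}
\]
each of the $2H-1$ monomials contains a variable absent from the earlier ones. At most $\epsilon_1+\epsilon_2$ of them are lost.
\qed

\medskip
Now let $n=2k-2$, so that $\nu=\kappa-1$, $I_0=\{0\}$, $p=\frac{3d}{4}+g$ and $k'=H+2g$. In proving Theorem~\ref{t1}(a) we may assume $d>12g$, that is, $\kappa\ge3g+1$. Then $1\le g\le\nu-1$, and $L=H-2g+2$ is an even integer with $2\le L\le H$.

\begin{Proposition}\label{pos}
The $\Delta_i^+$ and $\Theta_i^+$ generate a field of transcendence degree at least $2L-\epsilon_1$.
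\end{Proposition}

\pf
Write $c_t=a_{2H-t}$, so that the entry $(\alpha,\beta)$ is a constant times $c_{\alpha+\beta}$. By Proposition~\ref{cong}(ii) and (iii), the constant is nonzero if $|\alpha-\beta|\le1$ or $\alpha+\beta\in\{L-1,L-2\}$. Let $\Delta_i$ be $\Delta_i^+$ with $c_t=0$ for all $t\ge L$. We first show that $\Delta_1,\ldots,\Delta_L$ are algebraically independent.

The matrix of $\Delta_L$ is antitriangular, so $\Delta_L$ is a nonzero multiple of $c_{L-1}^L$. We may therefore replace it by $c_{L-1}$. Let $1\le j<L/2$. In the matrix of $\Delta_{L-j}$, the variable $c_{L-1}$ occupies the antidiagonal of the block $j\le\alpha,\beta\le L-j-1$. Hence
\[
\Delta_{L-j}=C\,c_{L-1}^{L-2j}\Delta_j+c_{L-1}^{L-2j-1}W_j+\mbox{terms of lower degree in}\ c_{L-1}\ ,
\]
where $C$ is a constant and $W_j$ collects the terms omitting exactly one entry of that antidiagonal. Such a term can contain $c_{L-2}$ only if the omitted entry is at one of the two ends, and then only once. The two ends contribute equally, by transposition. So $W_j$ is linear in $c_{L-2}$, and the coefficient of $c_{L-2}$ is a nonzero multiple of the minor $\widetilde\Delta_j$ with rows $0,\ldots,j-1$ and columns $0,\ldots,j-2,j$.

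Subtract the first term above from $\Delta_{L-j}$, and take initial forms in $c_{L-1}$ and then in $c_{L-2}$. Up to nonzero constants, our $L$ generators become
\[
c_{L-1}\ ,\qquad c_{L-2}\Delta_{L/2-1}\ ,\qquad\Delta_j\ ,\quad c_{L-1}^{L-2j-1}c_{L-2}\widetilde\Delta_j\quad(1\le j<L/2)\ .
\]
The last variables occurring in $\Delta_j$ and $\widetilde\Delta_j$ are $c_{2j-2}$ and $c_{2j-1}$ respectively, each with a nonzero multiple of $\Delta_{j-1}$ as its coefficient. So these $L$ polynomials are independent.

Finally, restore the variables $c_t$ with $t\ge L$ and take components of lowest degree in them. For $i\le L$, $\Delta_i^+$ becomes $\Delta_i$. If $\gamma_{H-i+1,0}\ne0$, then $\Theta_i^+$ becomes a linear form in $c_H,\ldots,c_{H+i-1}$ whose last coefficient is $\gamma_{H-i+1,0}\Delta_{i-1}$. This gives at least $L-\epsilon_1$ further independent elements.
\qed

\medskip
By Proposition~\ref{fact}, the field generated by the initial forms of the $\sA_r$ and $\sB_r$ contains the $\phi_i$ and $\psi_i$. It also contains the $\Delta_i^+$ and $\Theta_i^+$, up to nonzero factors depending only on the $a_s$ with $s\le0$. Therefore
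\begin{equation}
{\rm trdeg}\ \Fp[\sA_r,\sB_r:r\ge1]\ \ge\ 2H+2L-2\epsilon_1-\epsilon_2\ =\ d-8g-2\epsilon_1-\epsilon_2\ .
\label{inner}
\end{equation}
Since $\epsilon_1,\epsilon_2\le g$, Theorem~\ref{t1}(a) follows.

\section{Explicit computation of the last six parameters}

Assume the hypotheses of Theorem~\ref{t1}(b). Then $p\equiv1\pmod3$, and the primes $7,13,19$ are excluded. So $p\ge31$, $k\ge20$, $g=1$ and $2H=k-4$. We compute in $\Fp$, where $k=-2/3$ and $\kappa+1=2/3$.

The quadratic polynomial $Q$ is nonzero, symmetric and even. It vanishes at $(\kappa+1,-\kappa-1)$ and $(\kappa+1,-\kappa)$, where $m-m'>k$. These conditions determine it up to a nonzero factor, which we drop:
\[
Q(m,m')=2m^2+mm'+2m'^2-\tfrac43\ .
\]
The discriminants of $Q(0,x)$ and $Q(x,x-1)$ are $32/3$ and $35/3$, which equal $6$ and $105$ up to squares. Hence $\epsilon_1=\epsilon_2=0$, and (\ref{inner}) supplies $d-8$ independent elements of the field $\mathbb{K}=\Fp(a_s:|s|\le k-4)$. It remains to find six elements of ${\rm Frac}(R_1)(u)$ which are algebraically independent over $\mathbb{K}$.

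Let $P_r$ be the trace of the $r$-th power of $\left(Q(m,m')a_{m-m'}\delta_{m'}/\delta_{\kappa+1}\right)_{m,m'\in M}$. By Newton's identities $P_r\in R$. Also $\det\Gamma\in R$. We will use $P_2,\ldots,P_7$ and $\det\Gamma$, viewing $P_r$ as a sum over closed walks of length $r$ in $M$.

Write $i_\pm=\pm(\kappa+1-i)$ and
\begin{align*}
X_{ij}&=Q(i_-,j_+)=2i^2-ij+2j^2-2(i+j)\ ,\\
Y_{ij}&=Q(i_-,j_-)=2i^2+ij+2j^2-\tfrac{10}3(i+j)+\tfrac89\ .
\end{align*}
The weights $D_i=\delta_{i_\pm}/\delta_{\kappa+1}$ satisfy $D_{i+1}=D_i\,(i-\frac43)/(i+1)$, so
\[
(D_0,\ldots,D_6)=\left(1,\ -\tfrac43,\ \tfrac29,\ \tfrac4{81},\ \tfrac5{243},\ \tfrac8{729},\ \tfrac{44}{6561}\right)\ .
\]
The pairs of partners in $M$ are $\{l_-,(2-l)_+\}$ for $l=0,1,2$. We need the following values, listed for $l=0,1,2$.
\[
\begin{array}{c|cccc}
 &\mu=0&\mu=2&\mu=3&\mu=4\\ \hline
X_{l+\mu,2-l}&4,\,-1,\,4&4,\,9,\,24&10,\,20,\,40&20,\,35,\,60\\
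9Y_{l,l+\mu}&8,\,-7,\,68&20,\,95,\,260&80,\,200,\,410&176,\,341,\,596
\end{array}
\]
A round trip on the $l$-th pair has weight $\sigma_lu$, where $\sigma_l=X_{l,2-l}^2D_lD_{2-l}$. Thus $(\sigma_0,\sigma_1,\sigma_2)=\frac{16}9(2,1,2)$. Put $\sigma_l=0$ for $l\ge3$, and $\eta_t(x,y)=\sum_{e=0}^{t-1}x^ey^{t-1-e}$. Sequences indexed by $t=1,2,3$ will be written in the basis $(2^{t-1},\,1,\,t2^{t-1})$. Dots will stand for terms of lower degree in $a_{\pm k}$.

\medskip
\noindent{\bf Even traces.}
The steps of a closed walk add up to zero, so
\[
P_{2t}=K_tu^t+u^{t-1}\sum_{s=0}^{k-1}K_{t,s}a_sa_{-s}+\cdots\ ,\qquad K_t=2\sum_l\sigma_l^t\ .
\]
Let $\mu\in\{2,3\}$. A walk contributing to $K_{t,k-\mu}$ goes once in each direction between $i_-$ and $j_+$, where $i+j=\mu+2$. It makes $t-1$ round trips from these two vertices to their partners. Thus
\[
K_{t,k-\mu}=2t\sum_{i+j=\mu+2}X_{ij}^2D_iD_j\,\eta_t(\sigma_i,\sigma_j)\ .
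\]
After division by $2t(16/9)^{t-1}$, the sequences $tK_t$, $K_{t,k-2}$ and $K_{t,k-3}$ are
\[
\tfrac{16}9(4,1,0)\ ,\qquad(*,*,\tfrac{64}{81})\ ,\qquad\tfrac{1600}{729}(17,-10,0)\ .
\]
They are linearly independent, since $4\cdot(-10)-17=-3\cdot19$. Also $K_1=160/9\ne0$. For $t=2,3$, the initial form of $P_{2t}-K_t(P_2/K_1)^t$ is
\[
u^{t-1}\sum_s\left(K_{t,s}-tK_tK_{1,s}/K_1\right)a_sa_{-s}\ .
\]
We may specialize $a_{k-1}=a_{1-k}=0$ in all initial forms, and we do so from now on. Linear combinations of the two forms above, with the powers of $u$ removed, then give elements
\begin{equation}
a_{k-\mu}a_{\mu-k}+(\mbox{element of}\ \mathbb{K})\ ,\qquad\mu=2,3\ .
\label{even}
\end{equation}

\medskip
\noindent{\bf Odd traces.}
Put $z_\mu=a_\mu a_{k-\mu}/a_k+a_{-\mu}a_{\mu-k}/a_{-k}$. By the symmetry $a_s\mapsto a_{-s}$,
\[
P_{2t+1}=u^t\Big(C_{t,0}\,a_0+\sum_{\mu=1}^{\kappa}C_{t,\mu}z_\mu\Big)+\cdots\ ,\qquad
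C_{t,0}=2(2t+1)\sum_{l=0}^2Y_{ll}D_l\sigma_l^t\ .
\]
Let $2\le\mu\le4$. A walk contributing to $C_{t,\mu}$ consists of the triangle $l_-,(l+\mu)_-,(2-l)_+$ or its mirror image, together with $t-1$ round trips between partners. Thus
\[
C_{t,\mu}=2(2t+1)\sum_{l=0}^2Y_{l,l+\mu}X_{l+\mu,2-l}X_{l,2-l}\,D_lD_{l+\mu}D_{2-l}\ \eta_t(\sigma_l,\sigma_{l+\mu})\ .
\]
After division by $\frac{128}{729}(2t+1)(16/9)^{t-1}$, the sequences $C_{t,\mu}$ for $\mu=0,2,3,4$ are
\begin{equation}
(104,21,0)\ ,\qquad(*,*,20)\ ,\qquad\tfrac{5000}{81}(4,-3,0)\ ,\qquad\tfrac{110}{243}(776,-651,0)\ .
\label{odd}
\end{equation}

\medskip
\noindent{\bf The determinant.}
In the full matrix every index except $0$ has a partner. Expanding along the entries containing $a_{\pm k}$ shows that $\det\Gamma$ is a nonzero multiple of
\[
u^{k-1}\Big(a_0+\sum_{\mu=1}^{\kappa}e_\mu z_\mu\Big)+\cdots\ ,\qquad
e_\mu=-2\ \frac{\gamma_{0,\mu}}{\gamma_{0,0}}\ \frac{\gamma_{0,\mu-k}}{\gamma_{\mu,\mu-k}}\quad(\mu<\kappa)\ .
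\]
The first ratio is $(-1)^\mu(1-\frac32\mu^2)$. By (\ref{gam}), the second is
\[
\sum_{j=0}^{\mu-1}\frac{\beta_j}{\beta_{\mu-1}}\binom k{\mu-1-j}\binom k{j+1}\ ,\qquad\beta_j=(-1)^j\binom{k-2}j\ .
\]
Here $(\beta_0,\ldots,\beta_3)=(1,\frac83,\frac{44}9,\frac{616}{81})$, and $\binom kj=1,-\frac23,\frac59,-\frac{40}{81},\frac{110}{243}$ for $j=0,\ldots,4$. Hence
\[
e_3=-2\cdot\tfrac{25}2\cdot\left(-\tfrac{125}{162}\right)=\tfrac{5000}{81}\cdot\tfrac5{16}\ ,\qquad
e_4=-2\cdot(-23)\cdot\tfrac{15265}{18711}=\tfrac{110}{243}\cdot\tfrac{70219}{847}\ .
\]

\medskip
\noindent{\bf Conclusion.}
Consider the $4\times4$ matrix of coefficients of $a_0,z_2,z_3,z_4$ in $P_3,P_5,P_7,\det\Gamma$. By (\ref{odd}), its determinant is a nonzero multiple of
\[
\det\begin{pmatrix}104&4&776\\21&-3&-651\\1&5/16&70219/847\end{pmatrix}=-\frac{18\cdot29327}{77}\ .
\]
The number $29327$ is a prime congruent to $2$ modulo $3$, so this is nonzero in $\Fp$.

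Since $104+21\ne0$, we have $C_{1,0}\ne0$. We can therefore cancel the $a_0$ terms of $P_5$, $P_7$ and $\det\Gamma$ by subtracting multiples of $P_3P_2$, $P_3P_2^2$ and $P_3P_2^{k-2}$. As $P_2$ has no component of degree one in $a_{\pm k}$, this amounts to row operations on the coefficients above. The resulting initial forms give three linear combinations of $z_2,\ldots,z_\kappa$ with an invertible minor on $z_2,z_3,z_4$. Row reduction yields elements
\begin{equation}
z_4+\sum_{\mu>4}\lambda_\mu z_\mu=\frac{U}{a_k}+\frac{V}{a_{-k}}\ ,\qquad
z_\mu+(\mbox{element of}\ \mathbb{K}(a_k,a_{-k}))\quad(\mu=2,3)\ ,
\label{last}
\end{equation}
with $\lambda_\mu\in\Fp$ and $U,V\in\mathbb{K}^\times$.

Adjoin to $\mathbb{K}$ the six elements $u$, (\ref{even}) and (\ref{last}). From $u$ and the first element of (\ref{last}), the variables $a_{\pm k}$ are algebraic over the resulting field. For $\mu=2,3$, the product of $a_{k-\mu}$ and $a_{\mu-k}$ is then algebraic over it, and so is their combination $z_\mu$. Hence the six variables $a_{\pm k},a_{\pm(k-2)},a_{\pm(k-3)}$ are all algebraic over it. Our six elements are thus independent over $\mathbb{K}$, which proves Theorem~\ref{t1}(b).

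\section{Sums of powers, regular sequences and Pfaffians}

We now prove Theorem~\ref{t2}. If $n>k$, we use \S2 and \S3 with $g=0$ and work over $\overline{\mathbb{F}}_p$. Then $|M|=k+1$, $|I|=k-1$, and $Q$ is a nonzero constant. If $n=k$, we work over $\mathbb{C}$ and let $M$ be the set of all $k+1$ indices. The sum in (\ref{gam}) then has a single term.

In both cases $\Gamma_M$ has rank one at $a_s=t^s$. Let $\mathscr{C}$ be a linear combination of $r\times r$ minors of $\Gamma_M$. By the Cauchy-Binet formula, the substitution $a_s=\sum_l\xi_lt_l^s$ gives
\begin{equation}
\mathscr{C}=\sum_{l_1<\cdots<l_r}\xi_{l_1}\cdots\xi_{l_r}\ \widehat{\mathscr{C}}(t_{l_1},\ldots,t_{l_r})\ ,
\label{CB}
\end{equation}
where $\widehat{\mathscr{C}}$ is a symmetric Laurent polynomial independent of the number of summands. The linear map $\mathscr{C}\mapsto\widehat{\mathscr{C}}$ is injective, because $2k+1$ summands suffice to represent any vector $(a_s)$.

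\medskip
\noindent{\bf Algebraic independence.}
For $n=k$ this is~\cite[Theorem 1]{A}. Let $n>k$. Then $k\ge4$ and $3k/2$ is not prime, so $n\le2k-4$ and $I_0\supset\{-1,0,1\}$.

We claim that $\sA_r\ne0$ for $1\le r\le k-1$. For $r\ge2$, the initial forms in Proposition~\ref{fact} are nonzero by the proof of Proposition~\ref{neg}, as $\epsilon_1=\epsilon_2=0$. For $r=1$, the identity $E_1=0$ gives $\sum_{m\in M}\delta_m=0$, whence $\sA_1=-2Q\delta_\kappa a_0$.

Let $|I_0|\le r\le k-2$. We claim that $\sB_r$ is nonzero and not proportional to $\sA_r$. No set $T\supset I_0$ of size $r$ contains $T_{\lfloor r/2\rfloor}$, so $\sB_r$ has smaller displacement than $\sA_r$. Among the sets occurring in $\sB_r$, the sum $\sum_{m\in T}|m|$ is maximized by one symmetric set or by two mirror images. For such a set, the order-reversing permutation attains the displacement $2\sum_{m\in T}|m|$. Its monomial does not cancel, since it is the only permutation $\pi$ of $T$ maximizing $\sum(m-\pi(m))^2$, and mirror images contribute equally. This proves the claim.

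Apply (\ref{CB}) with $k-1$ summands, and take initial forms for the lexicographic order on the $\xi_l$. We obtain $\xi_1\cdots\xi_r\widehat{\sA}_r$ and $\xi_1\cdots\xi_r\widehat{\sB}_r$. For $|I_0|\le r\le k-2$, the ratio $\widehat{\sB}_r/\widehat{\sA}_r$ is a nonconstant symmetric function of $t_1,\ldots,t_r$, so it depends on $t_r$. These $k-1-|I_0|=n-k$ ratios are therefore independent. The $k-1$ forms $\xi_1\cdots\xi_r\widehat{\sA}_r$ are independent over the field of the $t_l$. Counting $u$ as well, Proposition~\ref{two} gives $\tau(d,n)\ge n$.

\medskip
\noindent{\bf The regular sequence property.}
Over our field, $E_r$ is a combination of $r\times r$ minors of $\Gamma_M$ for $2\le r\le k+1$. It is nonzero: for $n=k$ by~\cite[Theorem 1]{A}, and for $n>k$ because its initial form is a nonzero multiple of $u\sA_{r-2}$. Choose distinct nonzero $t_1,\ldots,t_{k+1}$ so that no $\widehat E_r$ vanishes on any $r$ of them. The vectors $(t_l^s)_s$ span a subspace of dimension $k+1$, with coordinates $\xi_l$.

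If exactly $r\ge2$ coordinates are nonzero, then (\ref{CB}) for $E_r$ has exactly one nonzero term. So the cone $E_2=\cdots=E_{k+1}=0$ meets this subspace only in the coordinate axes. It follows that the cone has codimension $k$. When $n>k$, the same then holds over $\mathbb{C}$, by upper semicontinuity of fiber dimension for the projective scheme over $\mathbb{Z}$ defined by these equations.

Thus $E_2,\ldots,E_{k+1}$ is a regular sequence in $\mathbb{C}[a_{-k},\ldots,a_k]$. By the Reynolds operator, an invariant lying in the ideal generated there by $E_2,\ldots,E_r$ lies in the ideal they generate in ${\rm Inv}_d$. So the sequence is regular in ${\rm Inv}_d$ too. This proves Theorem~\ref{t2}.

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}:}
For odd $n$, the nondegenerate invariant pairing $(G,G')_n$ on $S_n$ is skew-symmetric. If $F,G,G'$ are powers of $x_1+wx_2$, $x_1+vx_2$, $x_1+v'x_2$, then
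\[
(\mathcal{L}_n^FG,G')_n=(v-w)^k(v'-w)^k(v'-v)^{n-k}\ .
\]
Since $n-k$ is odd and powers span, $(\mathcal{L}_n^FG,G')_n$ is skew-symmetric in $G,G'$ for every $F$. Hence $\det(\lambda\,{\rm Id}-\mathcal{L}_n^F)$ is the square of a normalized Pfaffian, which is monic of degree $(n+1)/2$ in $\lambda$. Its second coefficient vanishes because $\sP_{n,1}=0$. All the $\sP_{n,r}$ are therefore polynomials in the remaining $(n-1)/2$ coefficients. A regular sequence of homogeneous elements is algebraically independent, so Conjecture~\ref{cA} fails.
\qed

\section{What is missing in the other degrees}

The natural goal short of Conjecture~\ref{cD} is $\tau(d,d-2)=d-2$ for all $d$ divisible by four. Our argument meets two obstacles. The entries counted by $\epsilon_1$ and $\epsilon_2$ may vanish modulo $p$. Moreover, the determinants of \S5 grow with $g$, and we know no general reason for them to be prime to $p$. As for Conjecture~\ref{cA}, the cases not decided here are those with $n$ even and $k<n\le2k-2$.

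\end{document}
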